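\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Haus}{\mathcal{H}^{N-1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of existence and energy dissipation for the
Kobayashi--Warren--Carter system with Dirichlet data\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4ex}

\noindent
{\bf Abstract.}
Moll, Shirakawa and Watanabe proved that the Kobayashi--Warren--Carter system with a prescribed boundary orientation has global energy-dissipative solutions, and that their $\omega$-limit points are steady states. We give a short proof of both theorems from textbook facts on Sobolev and BV functions. Neither the energy nor the data are regularized. The two equations are merged into one inequality, which passes to the limit by lower semicontinuity alone. A single comparison inequality then gives both the smoothing of rough initial data and the dissipation of energy. The argument covers Lipschitz domains and bounded measurable boundary data, and it shows that every solution satisfies the energy law with equality.

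\section*{Introduction}

Fix $N\in\N$ and a bounded domain $\Omega\subset\R^N$, whose boundary $\Gamma$ is Lipschitz when $N>1$ and has outer unit normal $n_\Gamma$. Put $Q:=(0,\infty)\times\Omega$ and $\Sigma:=(0,\infty)\times\Gamma$. Our subject is the following system.
\medskip

\noindent(S):
\begin{equation}\label{eq1}
\begin{cases}
\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0&\text{in }Q,\\
\nabla\eta\cdot n_\Gamma+\alpha'(\eta)|\theta-\gamma|=0&\text{on }\Sigma,\\
\eta(0,\cdot)=\eta_0&\text{in }\Omega;
\end{cases}
\end{equation}
\begin{equation}\label{eq2}
\begin{cases}
\alpha_0(\eta)\theta_t-\dv\Bigl(\alpha(\eta)\dfrac{D\theta}{|D\theta|}\Bigr)=0&\text{in }Q,\\
\theta=\gamma&\text{on }\Sigma,\\
\theta(0,\cdot)=\theta_0&\text{in }\Omega.
\end{cases}
\end{equation}
It comes from the model of grain boundary motion of Kobayashi, Warren and Carter \cite{KWC}, in which $\theta$ is the orientation angle of a polycrystal and $\eta$ its degree of order. Formally, (S) is the gradient flow, in a metric depending on $\eta$, of the free energy
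\begin{equation*}
\F(\eta,\theta)=\frac12\int_\Omega|\nabla\eta|^2\,dx+\int_\Omega G(\eta)\,dx+\int_\Omega\alpha(\eta)|D\theta|+\int_\Gamma\alpha(\eta)|\theta-\gamma|\,d\Gamma,
\end{equation*}
where $G'=g$. The last integral expresses the Dirichlet condition in the relaxed form that is customary for total variation flows \cite{ABCM,Moll}.

Under Neumann conditions, existence in several dimensions is due to Moll and Shirakawa \cite{MS}, and energy-dissipative solutions were constructed by Moll, Shirakawa and Watanabe \cite{MSW17}. The latter three authors solved the Dirichlet problem (S) in \cite{MSW}. A coupling with an Allen--Cahn equation and a dynamic boundary condition are studied in \cite{WS} and \cite{NS}, respectively. The works \cite{IKY,MiS,Ukai} concern systems with an additional Laplacian acting on $\theta$, so they do not cover (S).

The proof in \cite{MSW}, like that in \cite{MSW17}, smooths the Euclidean norm, adds a Laplacian, approximates the initial data and discretizes time. Undoing these steps takes a theory of time-dependent weighted total variations, with approximation under boundary constraints and $\Gamma$-convergence. The approximate energies must also be shown to converge, both to identify $\alpha'(\eta)|D\theta|$ and to obtain dissipation. The aim of this paper is to dispense with all of this. We apply implicit time steps to $\F$ itself, and rely on two observations.
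\begin{description}
\item[{\boldmath$\sharp1$)}] Add the weak form of \eqref{eq1}, tested with a \emph{small} function $w$, to the variational inequality for \eqref{eq2}. Then $|D\theta|$ appears only with the nonnegative weight $\alpha(\eta)+\alpha'(\eta)w$. The sum is equivalent to the two equations, and it passes to the limit by lower semicontinuity.
\item[{\boldmath$\sharp2$)}] Test \eqref{eq2} with $(1-\lambda)\theta+\lambda\tilde\theta$, where $\lambda$ is a Sobolev \emph{function}. This compares $\F(\eta,\theta)$ with the energy of any other state $[\tilde\eta,\tilde\theta]$. Taking $\lambda$ proportional to $1/\alpha_0(\eta)$ gives the estimate near $t=0$. Taking it proportional to $\alpha(\tilde\eta)/\alpha(\eta)$ gives a chain rule for $\F$.
\end{description}
They lead to the two main theorems of \cite{MSW}, in a somewhat stronger form:
\begin{description}
\item[(Main Theorem 1)] global solutions exist, and every solution obeys the energy identity;
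\item[(Main Theorem 2)] the $\omega$-limit set of every solution is nonempty and compact, and consists of steady states.
\end{description}

Several ingredients are borrowed. The time-discretization is De Giorgi's minimizing movement scheme (see \cite{AGS}). Combining it with a closedness property and a chain rule is the general strategy of Rossi and Savar\'e \cite{RS}, and deriving a chain rule from two-sided difference quotients is classical for convex energies \cite[Lemme 3.3]{Brezis}. Dual formulas and lower semicontinuity for total variations with Sobolev weights are known \cite{ADF,MS}; we prove the version that we use. Dividing the test function by $\alpha_0(\eta)$, and passing to a complementary weight to reverse a semicontinuity inequality, are devices found in \cite{MSW17,MSW}. We have not seen $\sharp1$), or the chain rule in $\sharp2$), in earlier work on this system.

Sections 1 and 2 contain the notation and the statements. Section 3 presents the scheme and its two estimates, Theorems \ref{th1} and \ref{th2}. Four lemmas are proved in Section 4, the two estimates in Section 5, and the Main Theorems in Section 6.

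\section{Preliminaries}

\noindent\underline{\textit{Basic notations.}}
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ stand for the norm and inner product of $L^2(\Omega)^k$, for any $k$, and $|\cdot|$ is the Euclidean norm. We write $d\Gamma$ for the Hausdorff measure $\Haus$ on $\Gamma$, abbreviate ``lower semicontinuous'' to l.s.c., and set
\[
H:=L^2(\Omega)^2,\qquad X:=H^1(\Omega)\cap L^\infty(\Omega),\qquad Y:=BV(\Omega)\cap L^2(\Omega).
\]
The space $X$ is closed under products and under composition with locally Lipschitz functions. Elements of $H$ are written $u=[\eta,\theta]$, $\tilde u=[\tilde\eta,\tilde\theta]$, $u_i=[\eta_i,\theta_i]$, and so on.
\medskip

\noindent\underline{\textit{Facts on Sobolev and BV functions (cf.\ \cite[Chapter 3]{AFP}, \cite[Chapters 4, 5]{EG}).}}
\begin{description}
\item[(Fact 1)] Each $\beta\in X$ extends to a function in $H^1(\R^N)\cap L^\infty(\R^N)$, for which $\Haus$-a.e.\ point is a Lebesgue point. The Lebesgue value $\beta^*$ equals the trace of $\beta$ a.e.\ on $\Gamma$. In particular, the mollifications $\beta_\varepsilon$ of the extension are uniformly bounded, and converge to $\beta$ in $H^1(\Omega)$ and to $\beta^*$ at $\Haus$-a.e.\ point of $\overline\Omega$.
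\item[(Fact 2)] If $v\in BV(\Omega)$, then $|Dv|$ vanishes on $\Haus$-null sets, $v$ has a trace in $L^1(\Gamma)$, and
\[
\int_\Omega\psi\cdot Dv+\int_\Omega v\dv\psi\,dx=\int_\Gamma v\,\psi\cdot n_\Gamma\,d\Gamma\quad\text{for all }\psi\in C^1_{\rm c}(\R^N)^N.
\]
\item[(Fact 3)] A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to an element of $BV(\Omega)$.
\item[(Fact 4)] The truncation $\mathcal T_a^br:=\max\{a,\min\{b,r\}\}$ preserves $H^1(\Omega)$ and $BV(\Omega)$, commutes with the trace, and satisfies $|D(\mathcal T_a^bv)|\le|Dv|$ as measures.
\end{description}

\noindent\underline{\textit{Weighted total variation.}}
Let $\gamma\in L^\infty(\Gamma)$. For $v\in Y$, let $\mu_v$ be the vector measure on $\overline\Omega$ equal to $Dv$ in $\Omega$ and to $(\gamma-v)n_\Gamma\,d\Gamma$ on $\Gamma$. For $\beta\in X$, define
\[
\Phi(\beta;v):=\int_{\overline\Omega}\beta^*\,d|\mu_v|=\int_\Omega\beta^*\,d|Dv|+\int_\Gamma\beta\,|v-\gamma|\,d\Gamma.
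\]
This is the quantity written $\int_{\overline\Omega}d[\beta|Dv|]_\gamma$ in \cite{MSW}. It is linear and nondecreasing in $\beta$, so that
\begin{equation}\label{sup}
|\Phi(\beta;v)|\le|\beta|_{L^\infty(\Omega)}\Phi(1;v),
\end{equation}
and it is convex in $v$ when $\beta\ge0$.

\section{Main Theorems}

The following hypotheses are in force from now on.
\begin{itemize}
\item[(A1)] $g\in W^{1,\infty}_\loc(\R)$ satisfies $g(0)\le0\le g(1)$ and has a primitive $G\ge0$.
\item[(A2)] $\alpha_0\in W^{1,\infty}_\loc(\R)$; $\alpha\in C^2(\R)$ is convex with $\alpha'(0)=0$; and $\alpha_0,\alpha\ge\delta_\alpha$ for a constant $\delta_\alpha>0$.
\item[(A3)] $\gamma\in L^\infty(\Gamma)$ and, with $M:=|\gamma|_{L^\infty(\Gamma)}$,
\[
u_0=[\eta_0,\theta_0]\in D_0:=\{u\in H\mid 0\le\eta\le1,\ |\theta|\le M\text{ a.e.\ in }\Omega\}.
\]
\end{itemize}
By (A2), $\alpha(0)\le\alpha\le\alpha(1)$ and $0\le\alpha'\le\alpha'(1)$ on $[0,1]$. The letter $C$ denotes constants that depend only on $\Omega$, $M$, $G$, $\alpha$ and $\alpha_0$.
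\medskip

\noindent\underline{\textit{Additional notations.}}
For $u\in X\times Y$ we put
\[
\Psi(\eta):=\frac12\|\nabla\eta\|^2+\int_\Omega G(\eta)\,dx,\qquad\F(u):=\Psi(\eta)+\Phi(\alpha(\eta);\theta),
\]
and we let $\F:=\infty$ elsewhere in $H$. The set $D_1:=D_0\cap(H^1(\Omega)\times BV(\Omega))$ is dense in $D_0$, as one sees by mollifying extensions by zero. For $u\in D_1$,
\begin{equation}\label{coer}
\tfrac12\|\nabla\eta\|^2+\delta_\alpha|D\theta|(\Omega)\le\F(u)\le\tfrac12\|\nabla\eta\|^2+C\bigl(1+|D\theta|(\Omega)\bigr).
\end{equation}
Given $[p,q]\in H$, we say that $u$ \emph{solves} $\mathrm E(p,q)$ if $u\in D_1$ and
\begin{align}
(p+g(\eta),w)+(\nabla\eta,\nabla w)+\Phi(\alpha'(\eta)w;\theta)&=0&&\text{for all }w\in X,\label{E1}\\
(q,\theta-v)+\Phi(\alpha(\eta);\theta)-\Phi(\alpha(\eta);v)&\le0&&\text{for all }v\in Y.\label{E2}
\end{align}
The labels of the conditions below are those of \cite{MSW}.

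\begin{defn}
A \emph{solution to} (S) is a curve $u=[\eta,\theta]:[0,\infty)\to D_0$ with the following properties.
\begin{description}
\item[\textmd{(S0)}] $u\in C([0,\infty);H)\cap W^{1,2}_\loc((0,\infty);H)$, $u(0)=u_0$, and
\begin{gather*}
\eta\in L^2_\loc([0,\infty);H^1(\Omega))\cap L^\infty_\loc((0,\infty);H^1(\Omega)),\\
|D\theta(\cdot)|(\Omega)\in L^1_\loc([0,\infty))\cap L^\infty_\loc((0,\infty)).
\end{gather*}
\item[\textmd{(S1)--(S2)}] For a.e.\ $t>0$, $u(t)$ solves $\mathrm E\bigl(\eta_t(t),\alpha_0(\eta(t))\theta_t(t)\bigr)$.
\end{description}
\end{defn}

\begin{mainthm}[Existence and energy dissipation]
Under {\rm(A1)--(A3)} there is a solution $u$ to {\rm(S)} such that, with $\J(t):=\F(u(t))$, the following hold.
\begin{description}
\item[\textmd{\rm(S4)}] $\J\in L^1_\loc([0,\infty))\cap W^{1,1}_\loc((0,\infty))$, and for all $0<s\le t$,
\begin{equation}\label{EI}
\int_s^t\bigl(\|\eta_t\|^2+\|\sqrt{\alpha_0(\eta)}\,\theta_t\|^2\bigr)\,dr+\J(t)=\J(s).
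\end{equation}
\item[\textmd{\rm(S5)}] If $u_0\in D_1$, then $u\in W^{1,2}_\loc([0,\infty);H)$, $\eta\in L^\infty(0,\infty;H^1(\Omega))$, $|D\theta(\cdot)|(\Omega)\in L^\infty(0,\infty)$, and \eqref{EI} also holds for $s=0$.
\end{description}
Moreover, {\rm(S4)} is true for every solution to {\rm(S)}.
\end{mainthm}

\begin{mainthm}[Large-time behavior]
Under {\rm(A1)--(A3)}, let $u$ be any solution to {\rm(S)}. Then
\[
\omega(u):=\{u_\infty\in H\mid u(t_n)\to u_\infty\text{ in $H$ for some }t_n\uparrow\infty\}
\]
is nonempty and compact in $H$, and each $u_\infty\in\omega(u)$ solves $\mathrm E(0,0)$. In other words, $u_\infty$ belongs to $D_1$, it satisfies \eqref{E1} with $p=0$, and $\theta_\infty$ minimizes $\Phi(\alpha(\eta_\infty);\cdot)$ over $Y$.
\end{mainthm}

\begin{rem}
These statements contain Main Theorems 1 and 2 of \cite{MSW}. There, $\Gamma$ is smooth, $\gamma\in H^1(\Gamma)\cap L^\infty(\Gamma)$, and \eqref{EI} is asserted as an inequality, for a.e.\ $s$ and for the constructed solution. In the arXiv text of \cite{MSW}, (S2) is printed with $\alpha(\eta)\theta_t$. This is a misprint for $\alpha_0(\eta)\theta_t$, which appears in the equation and in the proof there.
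\end{rem}

\section{Approximating problem}

Let $h>0$ be a time step. Starting from $u_0$ itself, we solve the following problem.
\begin{description}
\item[\textmd{(AP$_h$):}] for $i=1,2,\dots$, find a minimizer $u_i$ over $D_1$ of
\[
\mathcal E_i(u):=\F(u)+\frac1{2h}\|\eta-\eta_{i-1}\|^2+\frac1{2h}\bigl\|\sqrt{\alpha_0(\zeta_i)}\,(\theta-\theta_{i-1})\bigr\|^2,
\]
where $\zeta_1:=0$ and $\zeta_i:=\eta_{i-1}$ for $i\ge2$.
\end{description}
The choice of $\zeta_1$ puts every $\zeta_i$ in $X$, even when $\eta_0\notin H^1(\Omega)$. For this reason the initial data need not be approximated.

\begin{thm}[Solvability and decay of energy]\label{th1}
Problem {\rm(AP$_h$)} has a solution $\{u_i\}_{i=1}^\infty$. Each $u_i$ solves $\mathrm E(p_i,q_i)$, where
\[
p_i:=\frac{\eta_i-\eta_{i-1}}h,\qquad q_i:=\alpha_0(\zeta_i)\,\frac{\theta_i-\theta_{i-1}}h,
\]
and
\begin{equation}\label{decay}
\frac{\min\{1,\delta_\alpha\}}{2h}\|u_i-u_{i-1}\|^2+\F(u_i)\le\F(u_{i-1}).
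\end{equation}
For $i=1$ the right-hand side may be infinite.
\end{thm}

\begin{thm}[Estimate up to the initial time]\label{th2}
For all $\tilde u\in D_1$ and $m\in\N$,
\begin{equation}\label{short}
\|u_m-\tilde u\|^2+h\sum_{i=1}^m\F(u_i)\le C\|u_0-\tilde u\|^2+Cmh\bigl(1+\F(\tilde u)\bigr).
\end{equation}
\end{thm}

\section{Auxiliary lemmas}

Let $Z:=\{z\in C^1_{\rm c}(\R^N)^N\mid|z|\le1\}$. For $z\in Z$, $\beta\in X$ and $v\in L^2(\Omega)$, put
\[
\Lambda_z(\beta;v):=\int_\Gamma\gamma\beta\,z\cdot n_\Gamma\,d\Gamma-\int_\Omega v\dv(\beta z)\,dx.
\]

\begin{lem}[Dual formula]\label{dual}
If $0\le\beta\in X$ and $v\in Y$, then $\Phi(\beta;v)=\sup_{z\in Z}\Lambda_z(\beta;v)$. If, in addition, $0\le\beta_n\in X$, $v_n\in Y$, $\beta_n\to\beta$ weakly in $H^1(\Omega)$ and $v_n\to v$ in $L^2(\Omega)$, then
\begin{equation}\label{lsc}
\Phi(\beta;v)\le\liminf_{n\to\infty}\Phi(\beta_n;v_n).
\end{equation}
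\end{lem}

\begin{proof}
(Fact 2) with $\psi=\beta_\varepsilon z$ reads $\Lambda_z(\beta_\varepsilon;v)=\int_{\overline\Omega}\beta_\varepsilon z\cdot d\mu_v$. By (Fact 1) and (Fact 2), $\beta_\varepsilon\to\beta^*$ boundedly and $|\mu_v|$-a.e., and $\beta_\varepsilon\to\beta$ in $H^1(\Omega)$. Hence $\Lambda_z(\beta;v)=\int_{\overline\Omega}\beta^*z\cdot d\mu_v$. The supremum over $Z$ is the total variation of the measure $\beta^*\mu_v$, which is $\Phi(\beta;v)$. Finally, $\Lambda_z(\beta_n;v_n)\to\Lambda_z(\beta;v)$ for each $z$, and this gives \eqref{lsc}.
\end{proof}

We now make $\sharp1$) precise. Let $X_0:=\{w\in X\mid\alpha'(1)|w|\le\alpha(0)\text{ a.e.}\}$. For $w\in X_0$, $v\in Y$ and $u\in D_1$, we have $\alpha(\eta)+\alpha'(\eta)w\ge0$, and we define
\[
R_{w,v}(u):=(g(\eta),w)+(\nabla\eta,\nabla w)+\Phi\bigl(\alpha(\eta)+\alpha'(\eta)w;\theta\bigr)-\Phi(\alpha(\eta);v).
\]
For $c>0$, let $K_c:=\{u\in D_1\mid\F(u)\le c\}$, with the topology of $H$.

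\begin{lem}[The system as one inequality]\label{one}\leavevmode
\begin{itemize}
\item[\rm(I)] A pair $u\in D_1$ solves $\mathrm E(p,q)$ if and only if
\begin{equation}\label{single}
(p,w)+(q,\theta-v)+R_{w,v}(u)\le0\quad\text{for all }w\in X_0,\ v\in Y.
\end{equation}
\item[\rm(II)] Each $K_c$ is compact; in particular, $\F$ is l.s.c.\ on $D_0$. For $w\in X_0$ and $v\in Y$, the function $R_{w,v}$ is bounded and l.s.c.\ on $K_c$.
\end{itemize}
\end{lem}

\begin{proof}
(I) The sum of \eqref{E1} and \eqref{E2} is \eqref{single}. Conversely, $w=0$ gives \eqref{E2}. Taking $v=\theta$ and $\pm w$ gives \eqref{E1} for $w\in X_0$, and then for $w\in X$ by scaling.

(II) By \eqref{coer}, $K_c$ is bounded in $H^1(\Omega)\times BV(\Omega)$, and it is also bounded in $L^\infty(\Omega)^2$. So $R_{w,v}$ is bounded on $K_c$ by \eqref{sup}, and by (Fact 3) every sequence in $K_c$ has a subsequence converging in $H$ to a point of $D_1$.

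Now let $K_c\ni u_n\to u$ in $H$. Then $\eta_n\to\eta$ weakly in $H^1(\Omega)$. The nonnegative weights $\alpha(\eta_n)+\alpha'(\eta_n)w$ and $\alpha(1)-\alpha(\eta_n)$ are bounded in $H^1(\Omega)$ and converge in $L^2(\Omega)$, so they too converge weakly in $H^1(\Omega)$. Apply \eqref{lsc} to the first with $v_n=\theta_n$, and to the second with $v_n=v$. After cancelling $\Phi(\alpha(1);v)$, we get
\begin{align*}
\Phi(\alpha(\eta)+\alpha'(\eta)w;\theta)&\le\liminf_{n\to\infty}\Phi(\alpha(\eta_n)+\alpha'(\eta_n)w;\theta_n),\\
-\Phi(\alpha(\eta);v)&\le\liminf_{n\to\infty}\bigl(-\Phi(\alpha(\eta_n);v)\bigr).
\end{align*}
The first line with $w=0$, together with $\Psi(\eta)\le\liminf_n\Psi(\eta_n)$, shows that $u\in K_c$. The two lines together show that $R_{w,v}$ is l.s.c., since its other two terms converge.
\end{proof}

The next lemma is $\sharp2$).

\begin{lem}[Comparison inequality]\label{comp}
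Let $u$ solve $\mathrm E(p,q)$, let $\tilde u\in D_1$, and let $\lambda\in X$ satisfy $\lambda\alpha(\eta)\ge\alpha(\tilde\eta)$. Then
\begin{align*}
\F(u)+\tfrac12\|\nabla(\tilde\eta-\eta)\|^2\le{}&\Psi(\tilde\eta)+\Phi(\lambda\alpha(\eta);\tilde\theta)+(p,\tilde\eta-\eta)+(\lambda q,\tilde\theta-\theta)\\
&+C\|\tilde\eta-\eta\|^2+C\int_\Omega|\tilde\theta-\theta|\,|\nabla\lambda|\,dx.
\end{align*}
\end{lem}

\begin{proof}
Write $\beta:=\alpha(\eta)$. We claim that, for every $0\le\lambda\in X$,
\begin{equation}\label{local}
\Phi(\lambda\beta;\theta)\le\Phi(\lambda\beta;\tilde\theta)+(\lambda q,\tilde\theta-\theta)+\int_\Omega\beta\,|\tilde\theta-\theta|\,|\nabla\lambda|\,dx.
\end{equation}
By homogeneity we may assume $\lambda\le1$. Let $v:=(1-\lambda)\theta+\lambda\tilde\theta$. For $z\in Z$, the product rule in $X$ gives
\[
\Lambda_z(\beta;v)=\Lambda_z((1-\lambda)\beta;\theta)+\Lambda_z(\lambda\beta;\tilde\theta)+\int_\Omega\beta\,(\tilde\theta-\theta)\,z\cdot\nabla\lambda\,dx.
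\]
The same identity holds with $1$ in place of $\beta$, and then its right-hand side is bounded over $Z$ by Lemma \ref{dual}. Taking $z$ supported in $\Omega$, we see that $v\in Y$. Lemma \ref{dual} now yields
\[
\Phi(\beta;v)\le\Phi((1-\lambda)\beta;\theta)+\Phi(\lambda\beta;\tilde\theta)+\int_\Omega\beta\,|\tilde\theta-\theta|\,|\nabla\lambda|\,dx.
\]
Inserting this in \eqref{E2} proves \eqref{local}.

Add to \eqref{local} the identity \eqref{E1} with $w:=\eta-\tilde\eta$. Since $\alpha$ is convex, the total weight of $\theta$ is
\[
\lambda\alpha(\eta)+\alpha'(\eta)w\ge\alpha(\tilde\eta)+\alpha'(\eta)(\eta-\tilde\eta)\ge\alpha(\eta).
\]
Since $g$ is Lipschitz on $[0,1]$,
\[
(g(\eta),w)+(\nabla\eta,\nabla w)\ge\Psi(\eta)-\Psi(\tilde\eta)+\tfrac12\|\nabla w\|^2-C\|w\|^2.
\]
The lemma follows.
\end{proof}

\begin{lem}[Chain rule]\label{chain}
Every solution to {\rm(S)} satisfies {\rm(S4)}.
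\end{lem}

\begin{proof}
By (S0) and \eqref{coer}, $\J\in L^1_\loc([0,\infty))\cap L^\infty_\loc((0,\infty))$. By Lemma \ref{one}\,(II), $\J$ is l.s.c. It is therefore finite at every $t>0$, that is, $u(t)\in D_1$.

In Lemma \ref{comp} choose $\lambda:=\alpha(\tilde\eta)/\alpha(\eta)$, so that the first two terms on the right add up to $\F(\tilde u)$. We have $\nabla\lambda=\lambda\bigl(\ell(\tilde\eta)\nabla\tilde\eta-\ell(\eta)\nabla\eta\bigr)$, where $\ell:=\alpha'/\alpha$ is Lipschitz on $[0,1]$. Thus
\[
|\lambda-1|\le C|\tilde\eta-\eta|,\qquad|\nabla\lambda|\le C|\nabla(\tilde\eta-\eta)|+C|\tilde\eta-\eta|\,|\nabla\eta|.
\]
By Young's inequality, the term with $\nabla(\tilde\eta-\eta)$ is absorbed on the left, and
\[
\F(u)-\F(\tilde u)\le(p,\tilde\eta-\eta)+(q,\tilde\theta-\theta)+C\int_\Omega(1+|q|+|\nabla\eta|)\,|\tilde u-u|^2\,dx.
\]
Along the solution, put $f:=[\eta_t,\alpha_0(\eta)\theta_t]$ and $k:=1+|u_t|+|\nabla\eta|\in L^2_\loc((0,\infty);L^2(\Omega))$. Then, for a.e.\ $r>0$ and all $r'>0$,
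\begin{equation}\label{sub}
\J(r)-\J(r')\le\bigl(f(r),u(r')-u(r)\bigr)+C\int_\Omega k(r)\,|u(r')-u(r)|^2\,dx.
\end{equation}

First fix $r'=t>0$. For small $\tau\ne0$, let $I_\tau$ be the interval with endpoints $t$ and $t+\tau$. Since $|u|\le C$, the right-hand side of \eqref{sub} is at most $C\|k(r)\|\int_{I_\tau}\|u_t\|$ for $r\in I_\tau$. By the Cauchy--Schwarz inequality, its mean over $I_\tau$ is at most $C\int_{I_\tau}\|k\|^2$, which tends to $0$ with $\tau$. As $\J$ is l.s.c., we conclude that
\begin{equation}\label{mean}
\lim_{\tau\to0}\frac1\tau\int_t^{t+\tau}\J\,dr=\J(t)\quad\text{for every }t>0.
\end{equation}

Next fix $0<s<t$, take $r'=r+\tau$ and integrate \eqref{sub} over $r\in(s,t)$. With $d_\tau:=u(\cdot+\tau)-u$,
\[
\int_s^{s+\tau}\J\,dr-\int_t^{t+\tau}\J\,dr\le\int_s^t(f,d_\tau)\,dr+C\int_s^t(k\,d_\tau,d_\tau)\,dr.
\]
As $\tau\to0$, $d_\tau/\tau\to u_t$ in $L^2(s,t;H)$. Also $k\,d_\tau\to0$ in that space, because $d_\tau$ is uniformly bounded and tends to $0$ in measure. So the last integral is $o(\tau)$. Divide by $\tau$ and use \eqref{mean}. The limits $\tau\downarrow0$ and $\tau\uparrow0$ give opposite inequalities, whence $\J(s)-\J(t)=\int_s^t(f,u_t)\,dr$. This is \eqref{EI}, and it implies $\J\in W^{1,1}_\loc((0,\infty))$.
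\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{one}\,(II), the sublevel sets of $\mathcal E_i$ in $D_1$ are compact, so a minimizer $u_i$ exists. The inequality $\mathcal E_i(u_i)\le\mathcal E_i(u_{i-1})=\F(u_{i-1})$ gives \eqref{decay}.

The theorem involves $G$ only on $[0,1]$, so in this proof we may continue $G$ outside $[0,1]$ by its tangent lines at $0$ and $1$. Then $G\circ\mathcal T_0^1\le G$ by (A1), and $\alpha\circ\mathcal T_0^1\le\alpha$ by (A2). Recall that $u_{i-1}\in D_0$ and $|\gamma|\le M$. By (Fact 4), the map $[\eta,\theta]\mapsto[\mathcal T_0^1\eta,\mathcal T_{-M}^M\theta]$ therefore sends $X\times Y$ into $D_1$ and increases no term of $\mathcal E_i$. Hence $u_i$ minimizes $\mathcal E_i$ over all of $X\times Y$.

For $w\in X$, we have $\alpha(\eta_i+\varepsilon w)=\alpha(\eta_i)+\varepsilon\alpha'(\eta_i)w+O(\varepsilon^2)$ in $L^\infty(\Omega)$. By \eqref{sup} we may differentiate $\mathcal E_i(\eta_i+\varepsilon w,\theta_i)$ at $\varepsilon=0$, which gives \eqref{E1}. For $v\in Y$ and $\varepsilon\in(0,1)$, convexity gives
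\begin{align*}
0&\le\varepsilon^{-1}\bigl(\mathcal E_i(\eta_i,\theta_i+\varepsilon(v-\theta_i))-\mathcal E_i(u_i)\bigr)\\
&\le\Phi(\alpha(\eta_i);v)-\Phi(\alpha(\eta_i);\theta_i)+(q_i,v-\theta_i)+O(\varepsilon),
\end{align*}
and $\varepsilon\downarrow0$ yields \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\kappa:=\frac{\alpha(1)}{\alpha(0)}\max_{[0,1]}\alpha_0$ and $\lambda:=\kappa/\alpha_0(\zeta_i)\in X$. Then
\[
\alpha(\tilde\eta)\le\alpha(1)\le\lambda\alpha(\eta_i)\le C\alpha(\tilde\eta),\qquad|\nabla\lambda|\le C|\nabla\zeta_i|,\qquad\lambda q_i=\kappa\,\frac{\theta_i-\theta_{i-1}}h.
\]
Put $e_i:=\|\eta_i-\tilde\eta\|^2+\kappa\|\theta_i-\tilde\theta\|^2$. By convexity of the squared norm,
\[
(p_i,\tilde\eta-\eta_i)+(\lambda q_i,\tilde\theta-\theta_i)\le\frac{e_{i-1}-e_i}{2h}.
\]
Since $|\tilde u-u_i|\le C$, Lemma \ref{comp} for $u_i$ and Young's inequality give
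\[
\frac{e_i-e_{i-1}}{2h}+\F(u_i)\le C\bigl(1+\F(\tilde u)\bigr)+\frac14\|\nabla\zeta_i\|^2.
\]
The last term vanishes for $i=1$, and is at most $\frac12\F(u_{i-1})$ for $i\ge2$. Multiplying by $2h$ and summing over $i=1,\dots,m$, we obtain \eqref{short}.
\end{proof}

\section{Proof of Main Theorems}

\subsection{Proof of Main Theorem 1}

\emph{Compactness.}
Let $\overline u_h(t):=u_i$ and $\overline\zeta_h(t):=\zeta_i$ for $t\in((i-1)h,ih]$, and let $\widehat u_h$ be the piecewise affine curve with $\widehat u_h(ih)=u_i$. Since $\F(u_i)$ is nonincreasing, \eqref{short} with $\tilde u=0$ gives $mh\,\F(u_m)\le C(1+mh)$. Summing \eqref{decay} over $i>m$, we deduce that
\begin{equation}\label{apriori}
\F(\overline u_h(t))+\int_{t+h}^\infty\|\partial_t\widehat u_h\|^2\,dr\le C\Bigl(1+\frac1t\Bigr)\quad\text{for all }t>0.
\end{equation}
Fix $s>0$ and let $h<s$. On $[2s,\infty)$ the curves $\widehat u_h$ are uniformly H\"older continuous in $H$. Their values there lie in a fixed compact set, being convex combinations of two points of $K_c$ with $c=C(1+1/s)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along some sequence $h\downarrow0$,
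\[
\widehat u_h\to u\quad\text{in $C(I;H)$ and weakly in $W^{1,2}(I;H)$, for every compact interval }I\subset(0,\infty).
\]
Both $\overline u_h(t)$ and $\overline u_h(t-h)$ are values of $\widehat u_h$ at times within $h$ of $t$. Hence $\overline u_h\to u$ in $H$ and $\overline\zeta_h\to\eta$ in $L^2(\Omega)$, uniformly on each $I$. By Lemma \ref{one}\,(II), for every $t>0$ we have $u(t)\in D_1$ and
\begin{equation}\label{Jbound}
\J(t)\le\liminf_{h\downarrow0}\F(\overline u_h(t))\le\min\bigl\{C(1+1/t),\,\F(u_0)\bigr\}.
\end{equation}

\medskip\noindent\emph{Verification of} (S0).
By \eqref{short}, \eqref{Jbound} and Fatou's lemma,
\[
\|u(t)-\tilde u\|^2+\int_0^t\J\,dr\le C\|u_0-\tilde u\|^2+Ct\bigl(1+\F(\tilde u)\bigr)\quad\text{for all }t>0,\ \tilde u\in D_1.
\]
Thus $\J\in L^1_\loc([0,\infty))$ and $\limsup_{t\downarrow0}\|u(t)-u_0\|\le C\|u_0-\tilde u\|$. Since $D_1$ is dense in $D_0$, setting $u(0):=u_0$ makes $u$ continuous on $[0,\infty)$. The rest of (S0) follows from \eqref{coer} and \eqref{Jbound}.

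\medskip\noindent\emph{Verification of} (S1)--(S2).
Fix $w\in X_0$, $v\in Y$ and $I=[t,t+\tau]$ with $t,\tau>0$. By Theorem \ref{th1} and Lemma \ref{one}\,(I),
\[
\int_I\Bigl((\partial_t\widehat\eta_h,w)+\bigl(\partial_t\widehat\theta_h,\alpha_0(\overline\zeta_h)(\overline\theta_h-v)\bigr)+R_{w,v}(\overline u_h)\Bigr)\,dr\le0.
\]
The time derivatives converge weakly in $L^2(I\times\Omega)$, and $\alpha_0(\overline\zeta_h)(\overline\theta_h-v)\to\alpha_0(\eta)(\theta-v)$ strongly there, by dominated convergence. By \eqref{apriori} and Lemma \ref{one}\,(II), Fatou's lemma applies to the last term. Therefore
\[
\frac1\tau\int_t^{t+\tau}\Bigl((\eta_t,w)+(\alpha_0(\eta)\theta_t,\theta-v)+R_{w,v}(u)\Bigr)\,dr\le0.
\]
Let $t$ be a Lebesgue point of the $H$-valued function $[\eta_t,\alpha_0(\eta)\theta_t]$. Almost every $t$ is such a point, and this condition does not involve $w$ or $v$. The curve $\theta$ is continuous, and $r\mapsto R_{w,v}(u(r))$ is l.s.c.\ by \eqref{Jbound} and Lemma \ref{one}\,(II). So $\tau\downarrow0$ gives \eqref{single} for $u(t)$, with $p=\eta_t(t)$ and $q=\alpha_0(\eta(t))\theta_t(t)$. By Lemma \ref{one}\,(I), $u$ is a solution to (S).

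\medskip\noindent\emph{Verification of} (S4) \emph{and} (S5).
Lemma \ref{chain} gives (S4), for this and every other solution. Suppose that $u_0\in D_1$. Then $\J\le\J(0)<\infty$ by \eqref{Jbound}, and lower semicontinuity forces $\J(s)\to\J(0)$ as $s\downarrow0$. Thus \eqref{EI} extends to $s=0$. Together with \eqref{coer}, this gives the regularity in (S5).\qed

\subsection{Proof of Main Theorem 2}

By Lemma \ref{chain}, $u_t\in L^2(1,\infty;H)$, and $u(t)$ lies in a fixed compact set $K_c$ for $t\ge1$. Hence $\omega(u)=\bigcap_{s\ge1}\overline{\{u(t)\mid t\ge s\}}$ is a nonempty compact subset of $K_c\subset D_1$.

Let $u(t_n)\to u_\infty$ with $1\le t_n\uparrow\infty$, and put $\varepsilon_n:=\int_{t_n}^{t_n+1}\|u_t\|\,dr$, so that $\varepsilon_n\to0$. Choose $s_n\in(t_n,t_n+1)$ at which (S1)--(S2) hold and $\|u_t(s_n)\|\le\varepsilon_n$. Since $\|u(s_n)-u(t_n)\|\le\varepsilon_n$, we also have $u(s_n)\to u_\infty$. For $w\in X_0$ and $v\in Y$, Lemma \ref{one} gives
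\[
R_{w,v}(u_\infty)\le\liminf_{n\to\infty}R_{w,v}(u(s_n))\le\lim_{n\to\infty}C\varepsilon_n\bigl(1+\|w\|+\|v\|\bigr)=0.
\]
By Lemma \ref{one}\,(I), $u_\infty$ solves $\mathrm E(0,0)$.\qed

\begin{thebibliography}{99}

\bibitem{ADF}
Amar, M.; De Cicco, V.; Fusco, N.
A relaxation result in BV for integral functionals with discontinuous integrands.
{\em ESAIM Control Optim. Calc. Var.}, {\bf 13}(2):396--412, 2007.

\bibitem{AFP}
Ambrosio, L.; Fusco, N.; Pallara, D.
{\em Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, New York, 2000.

\bibitem{AGS}
Ambrosio, L.; Gigli, N.; Savar\'e, G.
{\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, Basel, second edition, 2008.

\bibitem{ABCM}
Andreu, F.; Ballester, C.; Caselles, V.; Maz\'on, J.~M.
The Dirichlet problem for the total variation flow.
{\em J. Funct. Anal.}, {\bf 180}(2):347--403, 2001.

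\bibitem{Brezis}
Br\'ezis, H.
{\em Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les Espaces de Hilbert}.
North-Holland, Amsterdam, 1973.

\bibitem{EG}
Evans, L.~C.; Gariepy, R.~F.
{\em Measure Theory and Fine Properties of Functions}.
CRC Press, Boca Raton, revised edition, 2015.

\bibitem{IKY}
Ito, A.; Kenmochi, N.; Yamazaki, N.
A phase-field model of grain boundary motion.
{\em Appl. Math.}, {\bf 53}(5):433--454, 2008.

\bibitem{KWC}
Kobayashi, R.; Warren, J.~A.; Carter, W.~C.
A continuum model of grain boundaries.
{\em Phys. D}, {\bf 140}:141--150, 2000.

\bibitem{MiS}
Mizuno, D.; Shirakawa, K.
Well-posedness of parabolic KWC-systems with variable-dependent mobilities.
arXiv:2512.06723, 2025.

\bibitem{Moll}
Moll, J.~S.
The anisotropic total variation flow.
{\em Math. Ann.}, {\bf 332}(1):177--218, 2005.

\bibitem{MS}
Moll, S.; Shirakawa, K.
Existence of solutions to the Kobayashi--Warren--Carter system.
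{\em Calc. Var. Partial Differential Equations}, {\bf 51}:621--656, 2014.

\bibitem{MSW17}
Moll, S.; Shirakawa, K.; Watanabe, H.
Energy dissipative solutions to the Kobayashi--Warren--Carter system.
{\em Nonlinearity}, {\bf 30}(7):2752--2784, 2017.

\bibitem{MSW}
Moll, S.; Shirakawa, K.; Watanabe, H.
Kobayashi--Warren--Carter type systems with nonhomogeneous Dirichlet boundary data for crystalline orientation.
{\em Nonlinear Anal.}, {\bf 217}, 2022. arXiv:2105.09517.

\bibitem{NS}
Nakayashiki, R.; Shirakawa, K.
Kobayashi--Warren--Carter system of singular type under dynamic boundary condition.
{\em Discrete Contin. Dyn. Syst. Ser. S}, {\bf 16}, 2023. arXiv:2308.08770.

\bibitem{RS}
Rossi, R.; Savar\'e, G.
Gradient flows of non convex functionals in Hilbert spaces and applications.
{\em ESAIM Control Optim. Calc. Var.}, {\bf 12}(3):564--614, 2006.

\bibitem{Ukai}
Ukai, N.
Energy dissipative solution to a nonlinear parabolic systems with unknown dependent coefficients.
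arXiv:2605.01177, 2026.

\bibitem{WS}
Watanabe, H.; Shirakawa, K.
Energy-dissipation in a coupled system of Allen--Cahn type equation and Kobayashi--Warren--Carter type model of grain boundary motion.
arXiv:2003.02670, 2020.

\end{thebibliography}
\end{document}
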